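\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bsR}{{\boldsymbol R}}
\newcommand{\bsS}{{\boldsymbol S}}
\newcommand{\bsT}{{\boldsymbol T}}
\newcommand{\bse}{{\boldsymbol\emptyset}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{The exponentially local dressing of\\ weakly interacting quantum spins,\\ from a single flow equation}
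\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Roeck and Sch\"utz proved that a weak, possibly non-self-adjoint perturbation of independent quantum spins can be made frustration-free by an exponentially local similarity transformation, which is unitary in the self-adjoint case. We give a short proof of their theorem. The KAM iteration is replaced by one explicit quadratic differential equation, along which a suitably weighted norm of the perturbation does not increase. The main estimate is an elementary bound on a single commutator, and no resolvent or cluster expansion is needed. The proof also gives a weaker smallness condition and numerical constants.
\end{abstract}

\section{Introduction}

This paper is concerned with the main theorem of \cite{DS}. Take independent spins with a gapped product ground state, and add a small, exponentially local perturbation that need not be self-adjoint. The theorem says that the resulting operator is similar, up to a constant, to a frustration-free one, and that the similarity has exponentially local generators. It thereby sharpens, near product states, the quasi-adiabatic continuation of \cite{Has,BMNS}, which requires self-adjointness and has only sub-exponential tails.

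Our aim is to prove the whole theorem, together with the accompanying locality estimates, by simpler means. The argument is self-contained. It uses only linear algebra and the basic theory of ordinary differential equations in finite dimension.

\subsection{Outline}

Write the Hamiltonian as $H_0+W$, with $H_0$ the sum of the single-site terms, each with gap $g$. Apart from a constant, the obstruction to frustration-freeness is the part $V=V^++V^-$ of $W$ whose terms only create excitations ($V^+$) or only annihilate them ($V^-$). We let $W$ evolve by the isospectral flow
\[
\dot W=[V^+-V^-,\,H_0+W].
\]
The commutator with $H_0$ damps each term of $V$ with support $S$ at rate at least $g\abs S$, and it affects no other term.

The commutator with $W$ makes supports grow. In a norm with exponential weights, a commutator of two terms costs a factor equal to the size of one of the two supports. If this support belongs to a term of $V$, the damping absorbs the factor. If it belongs to a term of $W$, we absorb the factor by lowering the weights, \emph{site by site}, at a speed proportional to the current strength of $V$ at that site. The weighted norm of $W$ then cannot increase. The same inequality bounds the time integral of $V$ at each site, and hence the total loss of weight.

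Once $W$ is known to stay small, the damping makes $V$ decay exponentially in time. The limit $t\to\infty$ is the required frustration-free operator.

\subsection{Comparison with related work}

The closest work is \cite{DS}, from which we take the setting, the decomposition of operators and the norms. Its proof is a Newton iteration along a sequence of decay rates. At each step a homological equation is solved with the interacting resolvent, which is controlled by a Neumann series, and an exponential of commutators is controlled by a cluster expansion. That scheme was extended to stabilizer codes in \cite{DKLOR}. The present proof needs none of these steps. It retains the elementary computation behind the commutator bound of \cite[Lemma 3.4]{DS}, which we redo for more general weights.

Other approaches to weakly interacting spins include the fixed-point method of \cite{KT,DK,Yar}, whose dressing is not unitary, and the Lie--Schwinger block-diagonalization of \cite{FP}. Our Lemma \ref{lem:gap} on the gap is a version of \cite[Lemma 3.1]{DS}, proved by an $\ell^1$ relative bound of the kind used in \cite{Yar}.

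The flow itself is not new. Flow equations for Hamiltonians go back to \cite{GW,Weg}, and generators of the form ``creation minus annihilation'' to \cite{Mie,KU}. Ours is the ground-state generator of Fischer, Duffe and Uhrig \cite{FDU}, which is used there as a computational method. Locality of such flows, uniformly in the volume, is not automatic; see \cite{Has2} for the double bracket flow. Replacing normal form iterations by a flow is also the idea of Treschev's continuous averaging \cite{Tre}, and paying for a lost derivative with a shrinking exponential weight is familiar from Cauchy--Kovalevskaya theory \cite{Nir}. What we add is the monotonicity inequality \eqref{eq:monotone} with site-dependent weights, and the resulting proof that the flow converges uniformly in the volume.

\section{Setup and Result}

\textbf{Quantum spin system.} Fix a finite $\Lambda\subset\bbZ^\nu$ and let $\caH=\bigotimes_{x\in\Lambda}\caH_x$ with $\caH_x\cong\bbC^D$, $D\geq2$. We write $\caB$ and $\caB_x$ for the operators on $\caH$ and $\caH_x$, and $\norm\cdot$ for the operator norm. At each site we are given a unit vector $\Omega_x$, with orthogonal projection $P_x$ and $\bar P_x=\one-P_x$, and a self-adjoint $h_x\in\caB_x$ with
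\[
h_x\Omega_x=0,\qquad h_x\geq g\bar P_x,\qquad g>0 .
\]
Put $H_0=\sum_x h_x$, $\Omega=\bigotimes_x\Omega_x$, $P_S=\prod_{x\in S}P_x$ and $\bar P_S=\prod_{x\in S}\bar P_x$. The perturbation is an arbitrary $H'\in\caB$.

\medskip\noindent\textbf{Quasi-locality.} The space $\caB_x$ is the direct sum of $\bbC\one$ and
\[
\caB_x^+=\bar P_x\caB_xP_x,\qquad \caB_x^-=P_x\caB_x\bar P_x,\qquad \caB_x^n=\bar P_x\caB_x\bar P_x .
\]
Taking tensor products, each $O\in\caB$ has a unique expansion into \emph{terms},
\[
O=\sum_\bsS O_\bsS,\qquad O_\bsS\in\caB_\bsS:=\bigotimes_{x\in S^+}\caB_x^+\otimes\bigotimes_{x\in S^-}\caB_x^-\otimes\bigotimes_{x\in S^n}\caB_x^n ,
\]
where $\bsS=(S^+,S^-,S^n)$ runs over triples of disjoint subsets of $\Lambda$. The plain letter $S=S^+\cup S^-\cup S^n$ always denotes the support of $\bsS$, and likewise for $\bsR$ and $\bsT$. The term with empty support is the scalar $O_\bse=\langle\Omega,O\Omega\rangle\one$.

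\medskip\noindent\textbf{Norms.} Let $\abs S_c$ be the least size of a connected subset of $\bbZ^\nu$ that contains $S$, and let $w(S)=\abs S+\abs S_c\geq2\abs S$. For $\mu\geq0$ and $x\in\Lambda$ set
\begin{align*}
\norm O_\mu&=\frac{\norm{O_\bse}}{\abs\Lambda}+\max_{y\in\Lambda}\sum_{\bsS:\,y\in S}\e^{\mu w(S)}\norm{O_\bsS},\\
\norm O_{\mu,x}&=\norm{O_\bse}+\sum_\bsS\e^{\mu w(S\cup\{x\})}\norm{O_\bsS}.
\end{align*}
The first norm is suited to extensive operators and the second to operators located near $x$.

\medskip\noindent\textbf{Frustration-freeness.} Let $\caV^\pm[O]$ be the sum of the terms $O_\bsS$ with $S=S^\pm\neq\emptyset$, and let $\caV=\caV^++\caV^-$. An operator $F$ is \emph{frustration-free} if $F_\bsS\Omega=F_\bsS^*\Omega=0$ for all $\bsS$. Equivalently, $F_\bse=0$ and $\caV[F]=0$.

\begin{theorem}[dressing transformation]\label{thm:1}
Let $\kappa\geq\log2$ and $\delta:=\kappa'-\kappa\in(0,1]$, and suppose that
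\begin{equation}\label{eq:small}
\varepsilon:=\norm{H'}_{\kappa'}\leq g\delta/8 .
\end{equation}
Then there are $A_n\in\caB$, $n\geq1$, with
\begin{equation}\label{eq:sumA}
\sum_n\norm{A_n}_\kappa\leq4\varepsilon/g,
\end{equation}
such that $U=\lim_{n\to\infty}\e^{-\i A_1}\cdots\e^{-\i A_n}$ exists, is invertible, and satisfies
\begin{equation}\label{eq:normal}
U^{-1}(H_0+H')U=H_F:=H_0+d\one+F,\qquad\norm F_\kappa\leq\varepsilon,
\end{equation}
with $d\in\bbC$ and $F$ frustration-free. In the common spectrum of $H_0+H'$ and $H_F$, the eigenvalue $d$ is algebraically simple and every other point $z$ obeys $\Re(z-d)\geq g-\varepsilon$.

If $H'$ is self-adjoint, then so are the $A_n$. In that case $U$ is unitary, and $\Omega$ and $U\Omega$ are the non-degenerate ground states of $H_F$ and $H_0+H'$ respectively.
\end{theorem}

In \cite[Theorem 2.1]{DS} the hypothesis and the two bounds read
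\[
\varepsilon\leq\epsilon\,\frac{g^2\delta^2}{\norm{H_0}_{\kappa'}},\qquad
\sum_n\norm{A_n}_\kappa\leq C\,\frac{\varepsilon}{g},\qquad
\norm F_\kappa\leq C\,\frac{\norm{H_0}_{\kappa'}\,\varepsilon}{g\delta},
\]
for some constants $\epsilon,C>0$ independent of the volume. Since $\norm{H_0}_{\kappa'}\geq g$ and $\delta\leq1$, Theorem \ref{thm:1} implies that statement with $\epsilon=1/8$ and $C=4$.

\medskip\noindent\textbf{Locality of the dressing transformation.} The same argument gives the second result of that paper, \cite[Theorem 2.2]{DS}.

\begin{theorem}[locality of dressing transformation]\label{thm:2}
The operator $U$ in Theorem \ref{thm:1} can be chosen so that, for all $O\in\caB$ and $x\in\Lambda$,
\[
\norm{U^{-1}OU}_{\kappa,x}\leq2\norm O_{\kappa',x},\qquad\norm{U^{-1}OU}_\kappa\leq3\norm O_{\kappa'} .
\]
\end{theorem}

\section{The Proof\\{\normalsize -- A Flow Equation and a Moving Weight --}}

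Let $W(t)$ and $U(t)$ solve
\begin{equation}\label{eq:flow}
\dot W=[\eta,H_0+W],\quad W(0)=H',\qquad\qquad\dot U=-U\eta,\quad U(0)=\one,
\end{equation}
where
\[
\eta:=\caV^+[W]-\caV^-[W],\qquad V:=\caV[W].
\]
The terms of $\eta$ and $V$ agree up to sign, so they have the same norms. The derivative of $U(H_0+W)U^{-1}$ vanishes, and therefore
\begin{equation}\label{eq:similar}
U(t)^{-1}(H_0+H')U(t)=H_0+W(t).
\end{equation}
If $W$ is self-adjoint, then $\eta^*=-\eta$ and $[\eta,H_0+W]$ is self-adjoint. By uniqueness of solutions, $H'=H'^*$ thus implies $\eta(t)^*=-\eta(t)$ at all times.

We write $\partial$ for the right derivative in $t$. Everything we differentiate is built by finite sums, products and maxima from $C^1$ functions and their norms. Such functions are locally Lipschitz and have right derivatives everywhere, so inequalities for $\partial$ can be integrated.

We use four lemmata, which are proved in Section \ref{sec:lemmata}. The first expresses the damping.

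\begin{lemma}\label{lem:damp}
Along the flow, for every $\bsS$,
\[
\partial\norm{W_\bsS}\leq-g\abs S\,\norm{V_\bsS}+\norm{[\eta,W]_\bsS}.
\]
\end{lemma}

The second controls the last term. By a \emph{weight} we mean a function
\begin{equation}\label{eq:weight}
\varphi(S)=\exp\Bigl(\mu w(S)-\sum_{y\in S}\theta_y\Bigr).
\end{equation}
It is \emph{admissible} if $0\leq\theta_y\leq\mu-\log2$ for all $y$. Given a weight, put
\[
\abs O_x=\sum_{\bsS:\,x\in S}\varphi(S)\norm{O_\bsS},\qquad
\abs O_x^\bullet=\sum_{\bsS:\,x\in S}\abs S\,\varphi(S)\norm{O_\bsS},\qquad
\abs O=\max_x\abs O_x .
\]
These seminorms ignore $O_\bse$, and $\abs O_x\leq\abs O_x^\bullet$.

\begin{lemma}\label{lem:comm}
For an admissible weight, $A,B\in\caB$ and $x\in\Lambda$,
\begin{align}
\abs{[A,B]}_x&\leq2\abs A_x^\bullet\abs B+2\sum_{\bsT:\,x\in T}\varphi(T)\norm{B_\bsT}\sum_{y\in T}\abs A_y,\label{eq:comm}\\
\sum_\bsR\varphi(R\cup\{x\})\norm{[A,B]_\bsR}&\leq2\sum_\bsT\varphi(T\cup\{x\})\norm{B_\bsT}\sum_{y\in T}\abs A_y.\label{eq:commx}
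\end{align}
In particular, the last term of \eqref{eq:comm} is at most $2\abs B_x^\bullet\abs A$.
\end{lemma}

Inequality \eqref{eq:commx} is needed only for Theorem \ref{thm:2}. The remaining two lemmata come in after the flow has converged. One gives the gap, and the other writes $U$ as a product of exponentials.

\begin{lemma}\label{lem:gap}
Let $F$ be frustration-free with $f:=\norm F_0<g$. Then $0$ is an algebraically simple eigenvalue of $H_0+F$, with eigenvector $\Omega$, and all other eigenvalues have real part at least $g-f$.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $\eta:[0,\infty)\to\caB$ be continuous and bounded, and let $\dot U=-U\eta$, $U(0)=\one$. Then there are $\tau>0$ and $A_n\in\caB$ with
\[
\e^{-\i A_1}\cdots\e^{-\i A_n}=U(n\tau),\qquad\sum_n\norm{A_n}_\kappa\leq2\int_0^\infty\norm{\eta(t)}_\kappa\,\d t .
\]
If $\eta(t)^*=-\eta(t)$ for all $t$, the $A_n$ are self-adjoint.
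\end{lemma}

\subsection{Convergence of the flow}

\textbf{Step 1: the perturbation stays small.} Let $\varphi_t$ be the weight \eqref{eq:weight} with $\mu=\kappa'$ and with $\theta_y=\theta_y(t)$ determined by
\begin{equation}\label{eq:theta}
\dot\theta_y=2\abs V_y,\qquad\theta_y(0)=0 .
\end{equation}
In this step all seminorms, including the one in \eqref{eq:theta}, refer to $\varphi_t$. The equations for $(W,\theta)$ form a locally Lipschitz system in finite dimension, so they have a unique maximal solution.

Consider an initial time interval on which
\begin{equation}\label{eq:boot}
\abs W\leq g/4\qquad\text{and}\qquad\max_y\theta_y\leq\delta .
\end{equation}
There $\varphi_t$ is admissible, because $\kappa'-\delta\geq\log2$. Multiply the inequality of Lemma \ref{lem:damp} by $\varphi_t(S)$ and sum over the terms whose support contains $x$. Adding the derivative of the weight gives
\[
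\partial\abs W_x\leq-g\abs V_x^\bullet+\abs{[\eta,W]}_x-2\sum_{\bsT:\,x\in T}\varphi_t(T)\norm{W_\bsT}\sum_{y\in T}\abs V_y .
\]
The last term cancels the last term of \eqref{eq:comm} for $A=\eta$, $B=W$. What is left is
\begin{equation}\label{eq:monotone}
\partial\abs W_x\leq-\bigl(g-2\abs W\bigr)\abs V_x^\bullet\leq-\frac g2\,\abs V_x^\bullet .
\end{equation}
Since $\abs{W(0)}_x\leq\varepsilon$, integration yields
\begin{equation}\label{eq:apriori}
\abs{W(t)}\leq\varepsilon\leq\frac g8,\qquad\theta_x(t)\leq2\int_0^t\abs V_x^\bullet\,\d s\leq\frac{4\varepsilon}g\leq\frac\delta2 .
\end{equation}
These bounds improve \eqref{eq:boot} strictly. By continuity they hold for as long as the solution exists. They keep $\theta$ and all non-scalar terms of $W$ bounded, and $\dot W$ does not depend on the scalar term. Hence the solution exists, and satisfies \eqref{eq:apriori}, for all $t\geq0$.

From $w(S)\geq2\abs S$ and $\theta_y\leq\delta$ we also get
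\begin{equation}\label{eq:compare}
\varphi_t(S)\geq\e^{\delta\abs S}\,\e^{\kappa w(S)}\geq\max\{1,\delta\abs S\}\,\e^{\kappa w(S)} .
\end{equation}

\medskip\noindent\textbf{Step 2: the obstruction decays.} In this step the seminorms refer to the fixed admissible weight $\e^{\kappa w(S)}$. By \eqref{eq:apriori}, \eqref{eq:compare} and \eqref{eq:small}, they satisfy
\begin{equation}\label{eq:fixed}
\abs W\leq\varepsilon\leq g/8,\qquad\abs W_x^\bullet\leq\varepsilon/\delta\leq g/8 .
\end{equation}
Now sum Lemma \ref{lem:damp} only over the terms that make up $V$, and apply Lemma \ref{lem:comm}:
\[
\partial\abs V_x\leq-g\abs V_x^\bullet+2\abs V_x^\bullet\abs W+2\abs W_x^\bullet\abs V\leq-\frac{3g}4\abs V_x+\frac g4\abs V .
\]
The right derivative of $\abs V=\max_x\abs V_x$ equals $\partial\abs V_x$ at one of the maximizing sites. Hence $\partial\abs V\leq-\frac g2\abs V$, and so
\begin{equation}\label{eq:decay}
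\norm{\eta(t)}_\kappa=\norm{V(t)}_\kappa\leq\varepsilon\,\e^{-gt/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the limit.} All norms on $\caB$ are equivalent, so $\norm{\eta(t)}$ is integrable. Therefore $U(t)$ and $U(t)^{-1}$ converge, to an operator $U$ and its inverse. By \eqref{eq:similar}, $W(t)$ converges too. Write its limit as $d\one+F$ with $F_\bse=0$. Then $\caV[F]=0$ by \eqref{eq:decay}, and $\norm F_\kappa\leq\varepsilon$ by \eqref{eq:fixed}. This proves \eqref{eq:normal}.

Lemma \ref{lem:product} and \eqref{eq:decay} provide the $A_n$ and the bound \eqref{eq:sumA}. Lemma \ref{lem:gap}, with $f\leq\varepsilon$, gives the claims on the spectrum. If $H'$ is self-adjoint, then $\eta^*=-\eta$, so the $A_n$ are self-adjoint and $U$ is unitary. The spectrum is then real, $d$ is its lowest point, and the eigenvectors of $H_F$ and $H_0+H'$ at $d$ are $\Omega$ and $U\Omega$. This proves Theorem \ref{thm:1}. \qed

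\subsection{Locality of the dressing transformation}

We return to the moving weight $\varphi_t$. The operator $O(t)=U(t)^{-1}OU(t)$ solves $\dot O=[\eta,O]$, so $\partial\norm{O_\bsT}\leq\norm{[\eta,O]_\bsT}$.

Put $N(t)=\sum_\bsT\varphi_t(T\cup\{x\})\norm{O(t)_\bsT}$. By \eqref{eq:theta}, the decrease of the weight is at least the right-hand side of \eqref{eq:commx} for $A=\eta$, $B=O(t)$. Thus $\partial N\leq0$, and \eqref{eq:compare} gives
\[
\norm{O(t)}_{\kappa,x}\leq2N(t)\leq2N(0)\leq2\norm O_{\kappa',x}.
\]

For the other norm, the cancellation used in Step 1 gives $\partial\abs O_x\leq2\abs V_x^\bullet\abs O$. By \eqref{eq:apriori}, $M=\max_{s\leq t}\abs{O(s)}$ then satisfies $M\leq\abs{O(0)}+M/2$, so $M\leq2\norm O_{\kappa'}$. Only terms with overlapping supports contribute to a commutator, and $\varphi_t\geq1$. The scalar term therefore obeys
\[
\norm{\dot O_\bse}\leq\norm{[\eta,O]}\leq2\sum_y\abs V_y\abs O\leq2\norm O_{\kappa'}\sum_y\dot\theta_y .
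\]
As $\theta_y\leq1/2$, it changes by at most $\abs\Lambda\norm O_{\kappa'}$. Hence, by \eqref{eq:compare},
\[
\norm{O(t)}_\kappa\leq\frac{\norm{O(0)_\bse}}{\abs\Lambda}+\norm O_{\kappa'}+2\abs{O(0)}\leq3\norm O_{\kappa'} .
\]
Letting $t\to\infty$ proves Theorem \ref{thm:2}. \qed

\section{Proofs of the Lemmata}\label{sec:lemmata}

\subsection*{Proof of Lemma \ref{lem:damp}}

Let $H_S=\sum_{y\in S}h_y$. If $S=S^+\neq\emptyset$, then $\eta_\bsS=W_\bsS=\bar P_SW_\bsS P_S$, so
\[
[\eta_\bsS,H_0]=-H_SW_\bsS\in\caB_\bsS .
\]
If $S=S^-\neq\emptyset$, we find in the same way $[\eta_\bsS,H_0]=-W_\bsS H_S\in\caB_\bsS$. On the range of $\bar P_S$ we have $H_S\geq g\abs S$. In both cases it follows that, for small $s>0$,
\[
\norm{W_\bsS+s[\eta,H_0]_\bsS}\leq(1-sg\abs S)\norm{W_\bsS}.
\]
For all other $\bsS$, both $[\eta,H_0]_\bsS$ and $V_\bsS$ vanish. The claim now follows from
\[
W_\bsS(t+s)=W_\bsS+s[\eta,H_0]_\bsS+s[\eta,W]_\bsS+o(s).\tag*{\qed}
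\]

\subsection*{Proof of Lemma \ref{lem:comm}}

Terms with disjoint supports commute, so let $S\cap T\neq\emptyset$. At a site $y\in S\cap T$, the product of two of the spaces $\caB_y^+,\caB_y^-,\caB_y^n$ lies again in one of them, except that $\caB_y^-\caB_y^+=\bbC P_y$. Hence $A_\bsS B_\bsT=P_Z\otimes C$, where $Z=S^-\cap T^+$ and $C$ is a single term supported in $(S\cup T)\setminus Z$, with $\norm C\leq\norm{A_\bsS}\norm{B_\bsT}$. Expanding $P_Z=\sum_{Y\subset Z}(-1)^{\abs Y}\bar P_Y$ shows that $A_\bsS B_\bsT$ has at most $2^{\abs{S\cap T}}$ non-zero terms. Each is supported in $S\cup T$ and has norm $\norm C$. The same reasoning applies to $B_\bsT A_\bsS$.

An admissible weight has the form $\varphi(S)=\e^{\mu\abs S_c}\prod_{y\in S}r_y$ with $r_y=\e^{\mu-\theta_y}\geq2$. For intersecting sets, $\abs{S\cup T}_c\leq\abs S_c+\abs T_c$. It follows that
\[
2^{\abs{S\cap T}}\varphi(R)\leq\varphi(S)\varphi(T)\qquad\text{for }R\subset S\cup T .
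\]
Using this with $T\cup X$ in place of $T$, we get for every $X\subset\Lambda$
\begin{equation}\label{eq:pair}
\sum_\bsR\varphi(R\cup X)\norm{[A_\bsS,B_\bsT]_\bsR}\leq2\,\varphi(S)\norm{A_\bsS}\;\varphi(T\cup X)\norm{B_\bsT}.
\end{equation}
For fixed $\bsT$, the sum of $\varphi(S)\norm{A_\bsS}$ over all $\bsS$ with $S\cap T\neq\emptyset$ is at most $\sum_{y\in T}\abs A_y$. Summing \eqref{eq:pair} with $X=\{x\}$ thus gives \eqref{eq:commx}.

For \eqref{eq:comm}, take $X=\emptyset$. A pair $\bsS,\bsT$ contributes to $\abs{[A,B]}_x$ only if $x\in T$ or $x\in S$. The pairs with $x\in T$ give the second term of \eqref{eq:comm}. By symmetry, those with $x\in S$ give at most
\[
2\sum_{\bsS:\,x\in S}\varphi(S)\norm{A_\bsS}\sum_{y\in S}\abs B_y\leq2\abs A_x^\bullet\abs B.\tag*{\qed}
\]

\subsection*{Proof of Lemma \ref{lem:gap}}

Both $H_0+F$ and its adjoint annihilate $\Omega$, so $\bbC\Omega$ and $\Omega^\perp$ are invariant. It suffices to show $\Re z\geq g-f$ whenever $(H_0+F)\psi=z\psi$ with $0\neq\psi\perp\Omega$.

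The orthogonal projections $Q_X=\bar P_XP_{\Lambda\setminus X}$, $X\subset\Lambda$, sum to $\one$ and commute with $H_0$, and $H_0\geq g\abs X$ on the range of $Q_X$. Put $\psi_X=Q_X\psi$, so that $\psi_\emptyset=0$. A non-zero term $F_\bsS$ has $S^-\cup S^n\neq\emptyset$, and so it annihilates $\psi_X$ unless $S\cap X\neq\emptyset$. Moreover, $F_\bsS\psi_X$ lies in the range of a single $Q_Y$, namely the one with $Y=(X\setminus S^-)\cup S^+$. Therefore
\begin{align*}
\sum_X(g\abs X-\Re z)\norm{\psi_X}&\leq\sum_X\norm{(H_0-z)\psi_X}=\sum_Y\norm{Q_YF\psi}\\
&\leq\sum_X\sum_{\bsS:\,S\cap X\neq\emptyset}\norm{F_\bsS}\norm{\psi_X}\leq f\sum_X\abs X\norm{\psi_X}.
\end{align*}
Only sets with $\abs X\geq1$ contribute, so $\Re z\geq g-f$. \qed

\subsection*{Proof of Lemma \ref{lem:product}}

Since $\caB$ is finite-dimensional, there is a $K>0$ for which $K\norm\cdot_\kappa$ is a submultiplicative norm. Choose $\tau$ so small that, for all $n$,
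\[
b_n:=K\int_{(n-1)\tau}^{n\tau}\norm{\eta(t)}_\kappa\,\d t\leq\frac14 .
\]
The Dyson series for $G_n=U((n-1)\tau)^{-1}U(n\tau)$ gives $K\norm{G_n-\one}_\kappa\leq\e^{b_n}-1<1$. Define $A_n=\i\log G_n$ by the power series of the logarithm around $\one$. Then $\e^{-\i A_n}=G_n$ and
\[
K\norm{A_n}_\kappa\leq-\log(2-\e^{b_n})\leq2b_n .
\]
Divide by $K$ and sum over $n$. The numbers $K$ and $\tau$ depend on the volume, but neither appears in the resulting bound. If $\eta^*=-\eta$, then $G_n$ is unitary and $A_n$ is self-adjoint. \qed

\end{document}
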